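\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\def\S{{\mathcal S}}
\def\E{{\mathcal E}}
\def\real{{\mathbb R}}
\def\hatf{\widehat f}
\def\ep{\varepsilon}
\def\av#1{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\def\step#1{\medskip\noindent$\underline{\text{Step #1}}$.\enspace}
\begin{document}

\title{Hardy-Rellich inequalities and Stein-Weiss potentials on $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Hardy-Rellich inequality for the full gradient is proved with its sharp
constant on $L^p(\real^n)$ for all $1<p\le2$ and $n\ge5$. The same formula for
the constant holds for $2<p\le 8/3$ in large dimension, and for complex-valued
functions it fails in every dimension when $p\ge3$. Sharp $L^p$ forms of Pitt's
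inequality with gradient terms follow.
\end{abstract}
\maketitle

An operator that commutes with dilations and rotations is a convolution on the
cylinder $\real\times S^{n-1}$. Its norm can be read off in two situations: on
$L^2$, where spherical harmonics diagonalize it, and on any $L^p$ if its kernel
is positive. Weighted estimates for the gradient on $L^p$ fall under neither
heading, because the kernel is a vector whose direction varies. The model
problem is to find the best constant in
\begin{equation}\label{eq:model}
\big\|\,|x|^{-\sigma}\nabla f\big\|_{L^p(\real^n)}
\le C\,\big\|(-\Delta)^{(\sigma+1)/2}f\big\|_{L^p(\real^n)}\ .
\end{equation}
The case $\sigma=1$ is the Hardy-Rellich inequality. The purpose of this paper is
to determine the constant for $p\ne2$ over a wide range of parameters. Functions
are complex-valued unless otherwise stated, $1/p+1/p'=1$, and
$\hatf(y)=\int e^{2\pi ixy}f(x)\,dx$. Two known theorems represent the two
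situations above.

\begin{thm}[Beckner \cite{B-weighted}]\label{thm:beckner}
For $f\in\S(\real^n)$, $n>1$ and $0<\alpha<n$, the best constant in
$$\int_{\real^n}|\nabla f|^2|x|^{-\alpha}\,dx
\le4\pi^2D_\alpha\int_{\real^n}|\hatf(y)|^2|y|^{\alpha+2}\,dy$$
is
$$D_\alpha=\pi^\alpha\max\left\{
\bigg[\frac{\Gamma(\frac{n-\alpha+2}4)}{\Gamma(\frac{n+\alpha+2}4)}\bigg]^2,\
\bigg[\frac{\Gamma(\frac{n-\alpha+4}4)}{\Gamma(\frac{n+\alpha+4}4)}\bigg]^2
\Big(1+\frac{4\alpha}{(n-\alpha)^2}\Big)\right\}\ .$$
\end{thm}

\begin{thm}[Herbst \cite{Herbst}; see also \cite{B-pitt}]\label{thm:herbst}
For $1<p<\infty$ and $0\le s<n/p$, the operator $|x|^{-s}(-\Delta)^{-s/2}$ has norm
$$H_s=2^{-s}\,\frac{\Gamma(\frac n{2p}-\frac s2)\,\Gamma(\frac n{2p'})}
{\Gamma(\frac n{2p'}+\frac s2)\,\Gamma(\frac n{2p})}$$
on $L^p(\real^n)$.
\end{thm}

\noindent
Theorem~\ref{thm:beckner} solves \eqref{eq:model} for $p=2$, $\sigma=\alpha/2$.
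For $\sigma=1$ it gives $C=2/n$ when $n\ge5$ (see also \cite{TZ}), while
non-radial functions force a larger constant when $n=3,4$. For $p\ne2$ and
$\sigma=1$ the constant $p'/n$ was obtained for \emph{radial} functions by
Adimurthi and Santra \cite{AS}. Weighted versions for radial functions or radial
derivatives are in \cite{Musina} and \cite{Nguyen}. The sharp $L^p$ Rellich
inequalities of \cite{DH}, \cite{B-pitt} and \cite{MSS} estimate the function
rather than its gradient. Das \cite{Das} has recently found ranges of radial
optimality for a planar inequality of Maz'ya in which the full Hessian takes the
place of the Laplacian. I know of no earlier determination of the constant in
\eqref{eq:model} for general functions with $p\ne2$.

The main result is Theorem~\ref{thm:main}, which removes the radial hypothesis
for all $1<p\le2$ and $n\ge5$. Section~2 treats $p>2$, Section~3 treats
$\sigma>1$, and Section~4 gives counterexamples. Section~5 returns to $L^2$ and
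extends Theorem~\ref{thm:beckner} to gradients of every order.

\section{Hardy-Rellich inequality on $L^p$}

\begin{thm}[Hardy-Rellich inequality]\label{thm:main}
For $f\in\S(\real^n)$, $n\ge5$ and $1<p\le2$
\begin{equation}\label{eq:main}
\int_{\real^n}|\nabla f|^p|x|^{-p}\,dx
\le\Big[\frac p{n(p-1)}\Big]^p\int_{\real^n}|\Delta f|^p\,dx\ .
\end{equation}
The constant is sharp.
\end{thm}

\noindent
Three comments place this result:
\begin{itemize}
\item[(a)] for $p=2$ it is the case $\alpha=2$, $n\ge5$ of
Theorem~\ref{thm:beckner};
\item[(b)] the restriction on $n$ cannot be weakened, since \eqref{eq:main} is
false for $n\le4$ and $p$ near $2$ (Theorem~\ref{thm:break});
\item[(c)] for $n\ge4p$ the proof uses nothing about the geometry of the sphere,
while the remaining cases in dimensions $5,6,7$ need sharp inequalities on
$S^{n-1}$.
\end{itemize}

The argument for $n\ge4p$ allows power weights. For $\sigma\in\real$ set
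\begin{equation}\label{eq:AB}
A=\frac n{p'}+\sigma-1\ ,\qquad B=\frac np-\sigma-1\ ,\qquad A+B=n-2\ ,
\end{equation}
and consider the inequality
\begin{equation}\label{eq:weighted}
A\,\big\|\,|x|^{-\sigma}\nabla f\big\|_{L^p(\real^n)}
\le\big\|\,|x|^{1-\sigma}\Delta f\big\|_{L^p(\real^n)}\ .
\end{equation}
For $\sigma=1$ this is \eqref{eq:main}.

\begin{thm}\label{thm:weighted}
For $f\in\S(\real^n)$, $1<p\le2$ and $0<A\le2(p-1)B$, inequality
\eqref{eq:weighted} holds, and its constant is sharp.
\end{thm}

Write $d=n-1$. Let $\av{\,\cdot\,}$ denote the average over $S^d$ for normalized
surface measure $d\xi$, and let $\nabla_S$, $\Delta_S$ be the gradient and
Laplacian there. Two known inequalities for $u\in H^1(S^d)$, $d\ge2$, will be
used. The first (see \cite{BE}, \cite{B-sphere}, \cite{DE}) is
\begin{equation}\label{eq:BE}
\|u\|_2^2-\|u\|_r^2\le\frac{2-r}d\,\|\nabla_Su\|_2^2\ ,\qquad1\le r\le2\ ,
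\end{equation}
which for $r=1$ is Poincar\'e's inequality. The second is Theorem~1 of Dolbeault
and Esteban \cite{DE}: if $q>2$ and
$\gamma=(q-1)[2d^2+1-(d-1)^2q]/(d+2)^2\ge0$, then
\begin{equation}\label{eq:DE}
\|\nabla_Su\|_2^2\ge\frac{2d}{q-2}\,\|u\|_2^2\ \frac{y^\nu-1}\nu\ ,\qquad
y=\frac{\|u\|_q}{\|u\|_2}\ ,\quad\nu=2+\frac{2\gamma}{q-2}\ .
\end{equation}

\begin{lem}
Let $\psi\ne0$ be a smooth complex function on $S^d$, $q=2+\ep\ge2$,
$h=\|\psi\|_2$, and
$$E=\av{|\psi|^q}-h^q\ ,\qquad Q_1=\av{|\psi|^\ep|\nabla_S\psi|^2}\ ,\qquad
Q_2=h^\ep\av{|\nabla_S\psi|^2}\ .$$
{\rm (A)} $E\le M\frac{q\ep}{2d}\,Q_1$, where $M=\max\{1,q/4\}$.

\noindent{\rm (B)} $E\le\frac{q\ep}{2d}\,Q_2$ if $d=4,5,6$ and
$\ep\le\frac56,\frac23,\frac13$ respectively.

\noindent{\rm (C)} Let $0<\tau\le1$, $a=1+\tau$, $W=|\psi|^\ep+\tau h^\ep$ and
$m=ah^\ep\av\psi$. Then
$$\Big\langle\frac{|W\psi-m|^2}W\Big\rangle\le E+\frac Kd\,Q_2\ ,\qquad
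K=a+\frac\ep2+ac\ ,$$
where one may take $c=\frac1\tau-\frac\ep a$ if $\ep\le1$,
$c=\frac{\ep^2}{a\tau}$ if $\ep\ge1$, and $c=\frac{4a\ep^2}{27\tau^2}$ if
$\ep\ge2$.
\end{lem}

\begin{proof}
(A) Put $u=|\psi|^{q/2}$. Then $E=\|u\|_2^2-\|u\|_{4/q}^2$ and
$\|\nabla_Su\|_2^2\le q^2Q_1/4$. For $q\le4$ apply \eqref{eq:BE} with $r=4/q$.
For $q>4$ H\"older's inequality gives
$\|u\|_{4/q}^2/\|u\|_2^2\ge(\|u\|_1^2/\|u\|_2^2)^{\ep/2}$. Hence
$E\le\frac\ep2(\|u\|_2^2-\|u\|_1^2)$, and \eqref{eq:BE} applies with $r=1$.

(B) Assume $\ep>0$ and use \eqref{eq:DE} with $u=|\psi|$. As $(y^\nu-1)/\nu$
increases with $\nu$, it is enough that $\nu\ge q$, that is,
$2\gamma/(q-1)\ge\ep^2/(q-1)$. The left side decreases with $q$ and the right
side increases. At the three endpoints the inequality reads
$\frac5{12}\ge\frac{25}{66}$, $\frac{50}{147}\ge\frac4{15}$ and
$\frac{11}{24}\ge\frac1{12}$.

(C) Normalize $h=1$. Put $\rho=|\psi|$, $\delta=1-\rho$, $x=1-\rho^\ep$ and
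$\phi=a/W-1=x/(a-x)$. The first claim is that
\begin{equation}\label{eq:phi}
\phi\le\frac\ep a\,\delta+c\,\delta^2\ .
\end{equation}
If $\ep\le1$, then $\phi$ is a power series in $\delta$ with non-negative
coefficients of sum $1/\tau$, starting with $\ep\delta/a$. This proves
\eqref{eq:phi} for $|\delta|\le1$. For $\delta<-1$ the left side is at most zero,
and the right side is non-negative because $c\ge\ep/a$. If $\ep\ge1$, then
$x\le\ep\delta$, and $\phi=x/a+x^2/[a(a-x)]$ increases with $x$. For
$\delta\ge0$ use $0\le x\le\ep\delta$ and $a-x\ge\tau$, and for $\delta<0$
replace $x$ by $\ep\delta$. If $\ep\ge2$, put $u=\rho^\ep$ and apply Taylor's
formula at $\rho=1$ with
$$\frac{d^2\phi}{d\rho^2}\le\frac{2a\ep^2\rho^{2\ep-2}}{W^3}
\le2a\ep^2\,\frac{\max\{u,u^2\}}{(u+\tau)^3}\le\frac{8a\ep^2}{27\tau^2}\ .$$

Now let $b=|\av\psi|$. Since $\av{\rho^2}=1$, one has
$\av{\delta^2}=2\av\delta\le2(1-b)$. Also $b^2(1-b)\le\frac12(1-b^2)$. Expanding
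the square and using \eqref{eq:phi},
$$\Big\langle\frac{|W\psi-m|^2}W\Big\rangle=E+a(1-b^2)+ab^2\av\phi
\le E+K(1-b^2)\ .$$
Finally $1-b^2\le Q_2/d$ by Poincar\'e's inequality.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:weighted}]
The problem is moved to the cylinder and dualized. It then becomes an equation in
divergence form, which can be tested against nonlinear functions of its solution.
Testing against a power of the solution is a classical device (see \cite{Stein},
\cite{DH}, \cite{MSS}). In low dimension it will be combined with a second test
function built from spherical averages.

\step1
Let $x=e^t\xi$. Give $\real\times S^d$ the product metric and the measure
$dt\,d\xi$. For the rest of the proof $\nabla$, $\Div$ and unlabeled integrals
refer to the cylinder. Let $e$ be the unit vector in the $t$ direction, and let
the subscript $0$ denote the component along $e$. Complex numbers are treated as
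vectors in $\real^2$, and a dot denotes the real inner product. Write
$f=|x|^{-B}v(t,\xi)$ and
\begin{equation}\label{eq:Yg}
Y=Bve-\nabla v\ ,\qquad
g=\Div Y+AY_0=(A+\partial_t)(B-\partial_t)v-\Delta_Sv\ .
\end{equation}
The Euclidean gradient of $f$ has length $|x|^{-B-1}|Y|$, and
$-\Delta f=|x|^{-B-2}g$. So \eqref{eq:weighted} is the inequality
\begin{equation}\label{eq:cyl}
A\|Y\|_p\le\|g\|_p\ .
\end{equation}
In both theorems $A,B>0$. Hence $v$ and its derivatives decay exponentially as
$|t|\to\infty$, and after a cutoff one may assume that $v$ has compact support.
The functions $v=\chi(t/L)$, with $\chi\in C_c^\infty(\real)$ and $L\to\infty$,
show that $A$ cannot be replaced by a larger number.

\step2
Put $q=p'=2+\ep$. Given a smooth complex vector field $F$ with compact support
on the cylinder, solve
$$(A-\partial_t)(B+\partial_t)\psi-\Delta_S\psi=BF_0+\Div F$$
by taking $|x|^{-A}\psi$ to be the Newtonian potential of
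$|x|^{-A-2}(BF_0+\Div F)$. Then $\psi$ is smooth, and with its derivatives it is
$O(e^{At})$ as $t\to-\infty$ and $O(e^{-Bt})$ as $t\to+\infty$. Since
$\int F\cdot Y=\int\psi\cdot g$, inequality \eqref{eq:cyl} will follow from
$$\E:=\frac2{qA^\ep}\int\big(|F|^q-A^q|\psi|^q\big)\ge0\ .$$
In terms of $J=F+\nabla\psi-A\psi e$ the equation for $\psi$ says that
$\Div J+BJ_0=0$. Thus $\av{J_0}$ is a bounded multiple of $e^{-Bt}$, and so
\begin{equation}\label{eq:flux}
\av{J_0}=0\quad\text{for every }t\ .
\end{equation}

Let $h,E,Q_1,Q_2$ be the functions of $t$ obtained by applying the notation of the
Lemma to $\psi(t,\cdot)$. For $w=|\psi|^\ep$ or $w=h^\ep$ define
$I(w)=\int w\,(|F|^2-A^2|\psi|^2)$. By convexity of $s\mapsto s^{q/2}$,
together with $\av{|F|^q}\ge\av{|F|^2}^{q/2}$ for the second estimate,
\begin{equation}\label{eq:convex}
\E\ge I(|\psi|^\ep)\ ,\qquad
\E\ge I(h^\ep)-\frac{2A^2}q\int_\real E\,dt\ .
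\end{equation}
For both weights $\av{w\psi\cdot\psi_t}$ is a derivative in $t$, and
$$\nabla(w\psi)=w\,(1+\ep P)\nabla\psi$$
with an orthogonal projection $P$. For $w=|\psi|^\ep$, $P$ projects each
component of $\nabla\psi$ onto the real line through $\psi$. For $w=h^\ep$, it
annihilates $\nabla_S\psi$ and projects $\psi_t$ in $L^2(S^d)$ onto the real line
through $\psi(t,\cdot)$. Expand $F=A\psi e+J-\nabla\psi$, and add $2\lambda$ times
the identity $\int[J\cdot\nabla(w\psi)-BJ_0\cdot w\psi]=0$. For every real
$\lambda$ this gives
\begin{equation}\label{eq:identity}
I(w)=\int w\Big\{|J|^2+|\nabla\psi|^2
-2J\cdot(1-\lambda-\lambda\ep P)\nabla\psi+2(A-\lambda B)J_0\cdot\psi\Big\}\ .
\end{equation}

\step3
Take $w=|\psi|^\ep$ and $\lambda=A/B$, so that the last term in
\eqref{eq:identity} vanishes. The operator $1-\lambda-\lambda\ep P$ has
eigenvalues $1-\lambda$ and $1-\lambda/(p-1)$. It is a contraction when
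$A\le2(p-1)B$, and then $\E\ge I(w)\ge0$. This proves
Theorem~\ref{thm:weighted}.

For $\sigma=1$ the condition reads $n\ge4p$. What remains of
Theorem~\ref{thm:main} is
$$n=5,\ \ep<3\ ;\qquad n=6,\ \ep<1\ ;\qquad n=7,\ \ep<\tfrac13\ .$$

\step4
From now on $\sigma=1$, $A=n/q$ and $B=n-2-n/q$. Take $\lambda=2/q$. Then
$1-\lambda-\lambda\ep P=(\ep/q)(1-2P)$ is $\ep/q$ times a reflection, which acts
separately on the $t$ component and the spherical components. Minimize
\eqref{eq:identity} over $\psi_t$ and over the spherical part of $J$. For both
weights
$$I(w)\ge\int w\big\{\mu|J_0|^2+\mu|\nabla_S\psi|^2+2\beta J_0\cdot\psi\big\}\ ,$$
where $\mu=1-\ep^2/q^2=4(q-1)/q^2$ and $\beta=A-2B/q$. Set
$$\kappa=\frac{\beta^2}{\mu^2}=\Big[\frac{8-(n-4)\ep}{4(1+\ep)}\Big]^2\ ,\qquad
\Lambda=\frac{2A^2}{q\mu}=\frac{n^2}{2q(q-1)}\ .$$
Add the two estimates \eqref{eq:convex} with coefficients $\theta\ge0$ and
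$\tau>0$, and put $W=\theta|\psi|^\ep+\tau h^\ep$. By \eqref{eq:flux},
$\av{J_0\cdot W\psi}=\av{J_0\cdot(W\psi-m)}$ for any $m=m(t)$. Completing the
square in $J_0$ yields
\begin{equation}\label{eq:slice}
(\theta+\tau)\,\E\ge\mu\int_{\{h>0\}}\Big[\theta Q_1+\tau Q_2-\tau\Lambda E
-\kappa\Big\langle\frac{|W\psi-m|^2}W\Big\rangle\Big]\,dt\ .
\end{equation}
It remains to choose $\theta$, $\tau$ and $m$ so that the bracket is
non-negative.

\step5
Let $\ep$ lie in the range of part (B) of the Lemma. Take $\theta=0$, $\tau=1$
and $m=h^\ep\av\psi$. The average in \eqref{eq:slice} is at most $Q_2/d$ by
Poincar\'e's inequality. By (B) the bracket is non-negative if
$\kappa+n^2\ep/[4(1+\ep)]\le d$. For $n=5,6,7$ this condition is respectively
$$37\ep^2\le44\ep\ ,\qquad68\ep^2\le16+48\ep\ ,\qquad109\ep^2\le32+44\ep\ ,$$
and each holds throughout the range in question.

\step6
The cases left are $n=5$, $\frac56\le\ep\le3$ and $n=6$, $\frac23\le\ep\le1$.
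Take $\theta=1$ and $m$ as in part (C). By (A) and (C) the bracket is
non-negative if
$$\text{(i)}\quad M\Big[\frac{q\ep\kappa}{2d}
+\frac{n^2\ep\tau}{4d(1+\ep)}\Big]\le1\ ,\qquad\qquad
\text{(ii)}\quad\kappa K\le d\tau\ .$$

For $\ep\le1$ take $\tau=\frac78$. Here $M=1$, $q\ep/(1+\ep)^2\le\frac34$ and
$\ep/(1+\ep)\le\frac12$. Both $\kappa$ and $K=2+\tau+1/\tau-\ep/2$ decrease with
$\ep$. If $n=5$, the left side of (i) is at most
$\frac34\cdot\frac{(43/6)^2}{128}+\frac{175}{256}<0.99$, and
$\kappa K\le(\frac{43}{44})^2\cdot3.61<\frac72$. If $n=6$, the left side of (i)
is at most $\frac5{24}+\frac{63}{80}<1$, and $\kappa K\le K<4<\frac{35}8$.

For $n=5$ take $\tau=\frac7{10}$ when $1<\ep\le2$, and $\tau=\frac12$ when
$2<\ep\le3$. Since $(\ep-2)^2\ge0$, one has $\kappa\ep^2\le1$. So the left side
of (i) is at most
$$M\Big[\frac18+\frac1{4\ep}+\frac{25\tau\ep}{16(1+\ep)}\Big]\ .$$
This increases on each of the two intervals, because
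$25\tau/4\ge(1+1/\ep)^2$ there. Its values at the right endpoints are
$\frac{47}{48}$ and $\frac{1525}{1536}$, which proves (i). On $[1,2]$ use
$K=\frac{17}{10}+\frac\ep2+\frac{10}7\ep^2$. Then $K'\le K$, while
$-\kappa'/\kappa=18/[(8-\ep)(1+\ep)]\ge1$. Thus $\kappa K$ decreases, and its
value at $\ep=1$ is $\frac{889}{320}<\frac{14}5$. On $[2,3]$ use
$K=\frac12(3+\ep)+\frac43\ep^2$. Since $\kappa(3+\ep)$ decreases,
$\kappa K\le\frac58+\frac43<2$. This proves (ii) and completes the proof of
Theorem~\ref{thm:main}.
\end{proof}

\section{Exponents above two}

For $p>2$ the convexity used in \eqref{eq:convex} is lost, but it becomes
available for \eqref{eq:cyl} itself. The role of the equation in divergence form
is then taken by Bochner's formula with the weight $|Y|^{p-2}$.

\begin{thm}\label{thm:above}
Let $p>2$, $A,B>0$ and $c=4(p-1)/p^2$. Put $k=\frac12$ for complex-valued
functions and $k=1$ for real-valued functions. If
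\begin{equation}\label{eq:above}
\begin{split}
&\big[(p-2)(2A-cB)-2ckB\big]^2\\
&\qquad\le4c\,(p-1+k)\big[2AB-A^2+c(n-2)-c(1-k)B^2\big]\ ,
\end{split}
\end{equation}
then \eqref{eq:weighted} holds for $f\in\S(\real^n)$, and its constant is sharp.
\end{thm}

\begin{proof}
By Step~1 above and H\"older's inequality, it suffices to show for compactly
supported $v$ that
\begin{equation}\label{eq:goal}
\int R^{p-2}\big(|g|^2-A^2R^2\big)\ge0\ ,\qquad R=|Y|\ .
\end{equation}
Where $R>0$, work in an orthonormal frame, sum over repeated indices, and set
$$U=Y/R\ ,\qquad N_{ij}=R^{-1}\nabla_iY_j\ ,\qquad T=N_{ii}\ ,\qquad
z_i=R^{-1}\nabla_iR=U_j\cdot N_{ij}\ .$$
For real vectors $a,b$ write $U_a=a_iU_i$ and $[a,b]=a\cdot b-U_a\cdot U_b$.
This form is positive semi-definite, since $|U|=1$. From \eqref{eq:Yg},
\begin{equation}\label{eq:curl}
N_{ij}-N_{ji}=B(e_iU_j-e_jU_i)\ .
\end{equation}
Consequently $U_j\cdot N_{ji}=z_i-B(e_i-U_0\cdot U_i)$ and
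$N_{ij}\cdot N_{ji}=|N|^2-B^2[e,e]$. The Ricci curvature of the cylinder in the
direction $U$ is $(n-2)[e,e]$. It follows that the vector fields
$$R^{p-2}\,Y_i\cdot Y_0-\frac{p-1}p\,R^pe_i\ ,\qquad
R^{p-2}\big(Y_j\cdot\nabla_jY_i-Y_i\cdot\Div Y\big)$$
have divergences $R^p\Omega_1$ and $R^p\Omega_2$, where
\begin{align*}
\Omega_1&=T\cdot U_0-B[e,e]-(p-2)[e,z]\ ,\\
\Omega_2&=|N|^2-|T|^2+(n-2-B^2)[e,e]+(p-2)\big(|z|^2-B[e,z]-U_z\cdot T\big)\ .
\end{align*}
Both fields are $C^1$, and their divergences vanish where $R=0$. Since
$R^{-2}|g|^2-A^2=|T|^2+2A\,T\cdot U_0-A^2[e,e]$, one may add
$c\Omega_2-2A\Omega_1$ to find that the integral in \eqref{eq:goal} equals
$\int R^p\Omega$, with
\begin{align*}
\Omega={}&(1-c)|T|^2-c(p-2)\,U_z\cdot T+c|N|^2+c(p-2)|z|^2\\
&+(p-2)(2A-cB)[e,z]+\big(2AB-A^2+c(n-2)-cB^2\big)[e,e]\ .
\end{align*}
The first two terms add up to at least $-c(p-1)|U_z|^2$, by the choice of $c$.

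Next write $N_{ij}=z_iU_j+N'_{ij}$. Then $U_j\cdot N'_{ij}=0$ and
$|N|^2=|z|^2+|N'|^2$. With $\zeta=Be-z$, equation \eqref{eq:curl} becomes
$N'_{ij}-N'_{ji}=\zeta_iU_j-\zeta_jU_i$. Taking norms gives
$|N'|^2\ge\frac12[\zeta,\zeta]$. In the real case, contracting with $U_j$ gives
the better bound $|N'|^2\ge[\zeta,\zeta]$. Therefore
\begin{align*}
\Omega\ge{}&c(p-1+k)[z,z]+\big((p-2)(2A-cB)-2ckB\big)[e,z]\\
&+\big(2AB-A^2+c(n-2)-c(1-k)B^2\big)[e,e]\ .
\end{align*}
This is non-negative by \eqref{eq:above} and the Cauchy-Schwarz inequality for
the form $[\,\cdot\,,\cdot\,]$.
\end{proof}

\begin{cor}\label{cor:above}
For each $\sigma$ there is an $n_0$ such that \eqref{eq:weighted} holds, with
sharp constant, for $n\ge n_0$ and $2<p\le8/3$. For real-valued functions the
range extends to $2<p\le2.94$.
\end{cor}

\begin{proof}
As $n\to\infty$, $A/B\to p-1$ and $n/B^2\to0$, uniformly for $2\le p\le3$. So it
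is enough to verify the strict form of the limit of \eqref{eq:above}, which is
$$\big[(p^2-2)(p-2)-4k\big]^2<4(p-1+k)\big[p^2(3-p)-4(1-k)\big]\ .$$
On $[2,3]$ the function $(p^2-2)(p-2)$ increases and $p^2(3-p)$ decreases. For
$k=\frac12$, the left side is at most $4$ on $[2,\frac52]$ and at most $2$ on
$[\frac52,\frac83]$, while the right side exceeds $6$ and $2.9$ respectively. For
$k=1$, the left side is at most $16$ on $[2,\frac52]$ and at most $5.05$ on
$[\frac52,2.94]$, while the right side is at least $25$ and $5.18$ respectively.
\end{proof}

\noindent
For example, when $p=5/2$ condition \eqref{eq:above} gives \eqref{eq:main} for
$n\ge22$. Theorem~\ref{thm:break} below excludes $n\le12$.

\section{Pitt's inequality with gradient terms on $L^p$}

\begin{thm}\label{thm:pitt}
Let $\sigma\ge1$, and assume the hypotheses of Theorem~\ref{thm:main} (with
$\sigma=1$), Theorem~\ref{thm:weighted} or Theorem~\ref{thm:above}. For
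$f\in\S(\real^n)$
\begin{gather}
\big\|\,|x|^{-\sigma}\nabla f\big\|_{L^p(\real^n)}
\le C_{\sigma,p}\,\big\|(-\Delta)^{(\sigma+1)/2}f\big\|_{L^p(\real^n)}
\label{eq:pitt}\\
\noalign{\vskip6pt}
C_{\sigma,p}=2^{-\sigma}\,
\frac{\Gamma(\frac n{2p}+\frac{1-\sigma}2)\,\Gamma(\frac n{2p'})}
{\Gamma(\frac n{2p'}+\frac{1+\sigma}2)\,\Gamma(\frac n{2p})}\ .\notag
\end{gather}
Equivalently, for $u\in L^p(\real^n)$
\begin{equation}\label{eq:SW}
\Big\|\,|x|^{-\sigma}\int_{\real^n}\frac{x-y}{|x-y|^{n+1-\sigma}}\,u(y)\,dy\Big\|_p
\le2^\sigma\pi^{n/2}\,\frac{\Gamma(\frac{1+\sigma}2)}{\Gamma(\frac{n+1-\sigma}2)}\
C_{\sigma,p}\,\|u\|_p\ .
\end{equation}
Both constants are sharp.
\end{thm}

\noindent
For $1<p\le2$ this covers every $\sigma\ge1$ with
$(2p-1)\sigma+2p-3\le n/p'$. For fixed $\sigma\ge1$ and $1<p\le8/3$ it covers all
sufficiently large dimensions. At $p=2$ the constant corresponds to the first
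term in Theorem~\ref{thm:beckner}.

\begin{proof}
Observe that $C_{\sigma,p}=H_{\sigma-1}/A=BH_{\sigma+1}$. Inequality
\eqref{eq:pitt} follows from \eqref{eq:weighted} and Theorem~\ref{thm:herbst},
applied to $\Delta f$ with $s=\sigma-1$.

Differentiating the Riesz kernel shows that the operator in \eqref{eq:SW} is
$|x|^{-\sigma}\nabla(-\Delta)^{-(\sigma+1)/2}$ multiplied, up to sign, by the
factor in front of $C_{\sigma,p}$. It is bounded by Theorem~\ref{thm:herbst} with
$s=\sigma$. The functions $(-\Delta)^{(\sigma+1)/2}f$ are dense in $L^p$, so the
two inequalities are equivalent.

On radial functions the operator acts, in the variable $t=\ln|x|$, as convolution
with an integrable kernel. Its norm is at least the modulus of the integral of
that kernel, which is found by applying the operator to $|x|^{-n/p}$. Since
$(-\Delta)^{-(\sigma+1)/2}|x|^{-n/p}=H_{\sigma+1}|x|^{-B}$, the constant in
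\eqref{eq:pitt} is at least $BH_{\sigma+1}$.
\end{proof}

\section{Symmetry breaking}

The next result comes from a second variation at the radial profile, in the
manner of Felli and Schneider \cite{FS}. Similar angular tests are used in
\cite{Das}.

\begin{thm}\label{thm:break}
Let $n\ge2$, $1<p<\infty$ and $A>0$. If \eqref{eq:weighted} holds for all
$f\in C_c^\infty(\real^n\setminus\{0\})$, then
\begin{equation}\label{eq:necessary}
A^2\le\min\{1,p-1\}\,(2AB+n-1)\ .
\end{equation}
\end{thm}

\begin{proof}
Fix a real non-zero $\chi\in C_c^\infty(\real)$ with integral zero. Let
$v_0(t)=\chi(t/L)/B$ if $B\ne0$, and $v_0(t)=-\int_{-\infty}^t\chi(s/L)\,ds$ if
$B=0$. Insert $v=v_0+\eta\omega\chi(t/L)\xi_1$ in \eqref{eq:cyl}, with $\eta$
real and $\omega=1$ or $i$. Letting $L\to\infty$ gives
$$\Big\langle\big(|1+\eta\omega B\xi_1|^2+\eta^2|\nabla_S\xi_1|^2\big)^{p/2}
\Big\rangle\le\big\langle|1+\eta\omega(B+d/A)\xi_1|^p\big\rangle\ .$$
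The terms of order $\eta^2$ require $jB^2+d\le j(B+d/A)^2$, where $j=p-1$ for
$\omega=1$ and $j=1$ for $\omega=i$. These two conditions are
\eqref{eq:necessary}.
\end{proof}

\begin{cor}\label{cor:break}
{\rm (A)} For $p\ge3$, inequality \eqref{eq:main} fails in every dimension
$n\ge2$.

\noindent{\rm (B)} Let $n\ge3$, $1<p\le2$ and $A_*=2(n-2)/(p'+1)$. Inequality
\eqref{eq:weighted} holds for $0<A\le A_*$ and fails for
$A\ge A_*+\frac{n-1}{2(n-2)}$.

\noindent{\rm (C)} For $p\ge5$ and $n$ sufficiently large, \eqref{eq:main} fails
even for real-valued functions.
\end{cor}

\noindent
By (B), the transition in the weight exponent $\sigma$ is located to within an
interval of length at most one.

\begin{proof}
In (A) one has $2B-A\le-4$ and $A\ge2n/3$, so $2AB-A^2+n-1<0$.

In (B) the condition $A\le A_*$ is that of Theorem~\ref{thm:weighted}, and
\eqref{eq:necessary} reads $(p'+1)A(A-A_*)\le n-1$.

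For (C) take $v=\chi(t/L)\cos\vartheta$ with $\vartheta=\sqrt{AB}\,\xi_1$, and let
$L\to\infty$. Apart from the factor $\chi$,
\begin{gather*}
|Y|^2=B^2\cos^2\vartheta+AB(1-\xi_1^2)\sin^2\vartheta\ ,\\
g=AB(2-\xi_1^2)\cos\vartheta-d\sqrt{AB}\,\xi_1\sin\vartheta\ .
\end{gather*}
As $n\to\infty$, $A/B\to p-1$, the ratio $d/\sqrt{AB}$ stays bounded, and
$\|\xi_1\|_p\to0$. The density of $\sqrt n\,\xi_1$ converges in $L^1$ to the
Gaussian, so $\vartheta$ becomes uniformly distributed modulo $2\pi$. Hence
$A\|Y\|_p/\|g\|_p$ tends to
$$\frac{\|(\cos^2+(p-1)\sin^2)^{1/2}\|_{L^p(0,2\pi)}}{2\,\|\cos\|_{L^p(0,2\pi)}}
>\frac{\sqrt{p-1}}2\ge1\ .\qedhere$$
\end{proof}

\begin{rem}
Several questions are not settled here. It is natural to expect \eqref{eq:main}
in large dimension for every $p<3$, but the interval $8/3<p<3$ is open. So is the
exact range of dimensions for $p>2$, and the range of $p$ for $n\le4$. For
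$p\ne2$ the best constant in \eqref{eq:model} is not determined when
$0<\sigma<1$, or when radial functions fail to be optimal.
\end{rem}

\section{Iterated gradients at the spectral level}

For $n>1$ and $0<\alpha<n$ let $D_{\alpha,\ell}$ be the best constant in
$$\int_{\real^n}|\nabla^\ell f|^2|x|^{-\alpha}\,dx
\le(4\pi^2)^\ell D_{\alpha,\ell}\int_{\real^n}|\hatf(y)|^2|y|^{\alpha+2\ell}\,dy\ .$$
It is determined in \cite{B-weighted} for $\ell=1$ and for even $\ell$. A short
argument treats all orders. Let $P_k$ be the Gegenbauer polynomial of degree $k$
for $S^{n-1}$, with $P_k(1)=1$. Expand $z^\ell=\sum_kw_{\ell,k}P_k(z)$ and set
$$R_\ell=\sum_kw_{\ell,k}\,C_k\ ,\qquad
C_k=\pi^\alpha\Big[\Gamma\Big(\frac{n+2k-\alpha}4\Big)\Big/
\Gamma\Big(\frac{n+2k+\alpha}4\Big)\Big]^2\ .$$

\begin{thm}\label{thm:iterated}
For every integer $\ell\ge0$,\ \ $D_{\alpha,\ell}=\max\{R_\ell,R_{\ell+1}\}$.
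\end{thm}

\noindent
Since $R_1=C_1$ and $R_2=C_2[1+4\alpha/(n-\alpha)^2]$, the case $\ell=1$ is
Theorem~\ref{thm:beckner}.

\begin{proof}
As in \cite{B-weighted}, the Fourier transform and the substitution $x=e^t\xi$
identify $D_{\alpha,\ell}$ with the norm on $L^2(\real\times S^{n-1})$ of
convolution with
$$b\,z^\ell(2\cosh t-2z)^{-(n-\alpha)/2}\ .$$
Here $z$ is the cosine of the angle between two points of the sphere, and $b>0$
does not depend on $\ell$. For $t\ne0$ the kernel is a power series in $z$ with
non-negative coefficients.

By the Funk-Hecke formula, $z^m$ acts on spherical harmonics of degree $k$ as
multiplication by $\lambda_k(m)=\av{\xi_1^mP_k(\xi_1)}$. By Rodrigues' formula
this vanishes unless $m=k+2j$ with $j$ a non-negative integer, and then
$$\lambda_k(m)=\frac{m!\,\Gamma(n/2)}{2^m\,j!\,\Gamma(k+j+n/2)}\ ,\qquad
\frac{\lambda_{k+2}(m)}{\lambda_k(m)}=\frac{m-k}{m+k+n}<1\ .$$
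So in degree $k$ the operator is convolution on $\real$ with a non-negative
function. Its norm is
$$N_{\ell,k}=b\int_\real\big\langle\xi_1^\ell P_k(\xi_1)
(2\cosh t-2\xi_1)^{-(n-\alpha)/2}\big\rangle\,dt\ ,$$
and $N_{\ell,k+2}\le N_{\ell,k}$. Since $P_1(z)=z$, it follows that
$D_{\alpha,\ell}=\max\{N_{\ell,0},N_{\ell+1,0}\}$.

Finally $N_{\ell,0}=\sum_kw_{\ell,k}N_{0,k}$. By Bochner's relation, $N_{0,k}$ is
the sharp constant in Pitt's inequality for radial functions on $\real^{n+2k}$,
which is $C_k$ (see \cite{B-weighted}).
\end{proof}

\end{document}
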